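\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb Q^{\rm ab}}
\newcommand{\Qcm}{\mathbb Q^{\rm cm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[The cyclotomic capitulation kernel]{On the cyclotomic capitulation
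kernel of an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine, for every number field $K$, the ideals of $K$ which become
principal in a cyclotomic extension of $K$. The obstruction is an explicit
algebraic number of absolute value one, obtained from the norm of the ideal to
the maximal CM subfield $E$ of $K$. The underlying result is that the norm
identifies the class groups of $K(\mu_\infty)$ and $E(\mu_\infty)$. We also
determine the ideals which become principal in $Kk^{\rm ab}$ for any subfield
$k$ of $K$, and we extend the norm isomorphism to class groups of tori.
\end{abstract}

\section{Introduction}

An ideal of a number field $K$ is said to \emph{capitulate} in an extension of
$K$ if it becomes principal there. G.~Gras \cite{Gr} studied capitulation in
the fields $KF$, where $F$ runs over the abelian extensions of a fixed subfield
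$k$ of $K$, and showed that the archimedean places play a decisive role.
M.~Kurihara \cite{Ku} proved that all ideals of a totally real field capitulate
in a cyclotomic extension. S.~Bosca \cite{Bo} then proved a conjecture of Gras:
all ideals of $K$ capitulate in $Kk^{\rm ab}$ if some archimedean place of $k$
splits completely in $K$. J.-F.~Jaulent \cite{Ja} extended this to tame ray
classes. For $k=\Q$, the hypothesis of Bosca and Jaulent means that $K$ is
totally real. It cannot simply be dropped, as examples in \cite{Gr} show, and
the class group of a CM field containing all roots of unity can be very large
\cite{Br,Ho}. For imaginary abelian fields see \cite{Gr,SW,Fu}. These works
leave open the problem of finding the capitulation kernel of a general number
field, for which it is usually a proper subgroup of the class group. In this
paper we solve that problem. The following notation is needed to state the
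answer.

We write $C_K$ for the class group of $K$ and $K_\infty=K(\mu_\infty)$ for the
field obtained by adjoining all roots of unity. Let $\Qcm$ be the union of all
CM fields and put $E=K\cap\Qcm$. Thus $E$ is the largest subfield of $K$ which
is CM or totally real. Given a fractional ideal $\fa$ of $K$, set
$\fb=N_{K/E}\,\fa$, choose $h\geq1$ and $b\in E^*$ with $\fb^h=(b)$, and define
\begin{equation}\label{alpha}
\alpha(\fa)=\bigl(b/\overline b\,\bigr)^{1/h}.
\end{equation}
Up to a root of unity, this number depends only on $\fa$.

\begin{theorem}\label{A}
An ideal $\fa$ of a number field $K$ capitulates in $K_\infty$ if and only if
$\alpha(\fa)\in K_\infty$.
\end{theorem}

The condition is easy to test. For instance, \emph{if $E$ is imaginary
quadratic, then a class of $K$ capitulates in $K_\infty$ exactly when its norm
to $E$ has order dividing $4$} (Corollary \ref{quad}). In general, for every
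prime $p$ not dividing the number of roots of unity in $E$, a class of
$p$-power order capitulates exactly when its norm to $E$ is fixed by complex
conjugation (Corollary \ref{bounds}).

The necessity of the condition in Theorem \ref{A} is elementary. Its
sufficiency rests on the following description of the class group of
$K_\infty$.

\begin{theorem}\label{B}
For every number field $K$, the norm $C_{K_\infty}\to C_{E_\infty}$ is an
isomorphism.
\end{theorem}

We next allow an arbitrary base field $k\subset K$. A complex place of $k$
splits completely in $K$, so Bosca's theorem applies unless $k$ is totally
real. The remaining case is settled by our third result.

\begin{theorem}\label{C}
Let $k$ be a totally real subfield of $K$ and let $M=Kk^{\rm ab}$. Then
$m=[M:K(M\cap\Qcm)]$ divides $2^{[k:\Q]-1}$, and an ideal $\fa$ of $K$
capitulates in $M$ if and only if $\alpha(\fa)^m\in M$.
\end{theorem}

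A similar criterion holds for every algebraic extension $M$ of $K_\infty$. See
Theorem \ref{general}.

Finally, let $T$ be a torus over $\Q$ and let $T^{\rm cm}$ be its largest
quotient torus that is split by $\Qcm$. For a number field $k$, let $C_{T,k}$
be the class group of the identity component of the N\'eron model of $T_k$, and
let $C_{T,\Qab}$ be the direct limit of these groups over the cyclotomic
fields.

\begin{theorem}\label{D}
The map $C_{T,\Qab}\to C_{T^{\rm cm},\Qab}$ is an isomorphism. Hence a class in
$C_{T,\Q}$ capitulates in a cyclotomic field if and only if its image in
$C_{T^{\rm cm},\Q}$ does.
\end{theorem}

The main step is to prove that, for $K$ Galois over $\Q$, \emph{every} complex
conjugation acts on $C_{K_\infty}$ by inversion. Like Bosca, we represent a
class by a prime which ramifies strongly in a cyclic extension, and we bound
the order of an ambiguous ideal by means of a Herbrand quotient. When $K$ is
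totally imaginary there are too few units to bound all ambiguous classes. The
ones of small order then depend on the residue symbols of a prime modulo its
own conjugates, that is, on spins in the sense of \cite{FIMR}, which the
Chebotarev theorem does not control. We therefore use two primes with the same
unknown spins and choose their mutual symbols so that the spins cancel. The
density argument which produces such pairs is modelled on the doubling method
of C.~Khare, M.~Larsen and R.~Ramakrishna \cite{KLR}.

The paper has six sections. Section 2 collects three lemmas. The pairs of
primes are constructed in Section 3 and used in Section 4 to compute the action
of complex conjugation. Theorems \ref{A}, \ref{B} and \ref{C} are proved in
Section 5, and Theorem \ref{D} in Section 6. None of these proofs uses the
theorems of Kurihara and Bosca.

\section{Preliminaries}

All fields considered below, other than completions and residue fields, lie in
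a fixed algebraic closure $\Qb$ of $\Q$. A \emph{complex conjugation} is an
automorphism of $\Qb$, or of a normal subfield, which is induced by an
embedding into $\mathbb C$. The field $\Qcm$ is the fixed field of the products
$\tau\tau'$ of two complex conjugations. It is Galois over $\Q$ and contains
$\Qab$. All complex conjugations induce on it one central automorphism
$x\mapsto\overline x$.

Let $K$ be a number field and $E=K\cap\Qcm$. Since $\Qcm/E$ is Galois, $K$ and
$\Qcm$ are linearly disjoint over $E$. Thus
\begin{equation}\label{disjoint}
[KE':E']=[K:E]\quad\text{and}\quad KE'\cap\Qcm=E'
\qquad(E\subset E'\subset\Qcm).
\end{equation}
In particular, $K_\infty\cap\Qcm=E_\infty$.

Recall Kronecker's theorem: an algebraic unit all of whose conjugates have
absolute value $1$ is a root of unity. It shows that \eqref{alpha} is well
defined modulo $\mu_\infty$. All conjugates of $\alpha=\alpha(\fa)$ have
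absolute value $1$, so that
\[
\alpha\in\Qcm,\qquad \alpha\overline\alpha=1,\qquad
(\alpha)=\fb/\overline\fb .
\]
The last two properties characterize $\alpha$ in $\Qcm$ up to a root of unity.

For an infinite algebraic extension $M$ of $\Q$, the group of ideals $I_M$ and
the class group $C_M$ are the direct limits of the corresponding groups of the
number fields contained in $M$. The group $C_M$ is torsion. Norm maps are
defined on these limits for finite extensions. We will use the fact that every
algebraic extension of $\Qab$ has dimension $\leq1$ \cite[II.3.3]{Se}. Over
such a field the norm of a finite extension is surjective on multiplicative
groups, and $H^1$ of every torus vanishes.

\begin{lemma}\label{divisible}
The group $C_{K_\infty}$ is divisible.
\end{lemma}

\begin{proof}
Let $m\geq 1$ and let $c$ be a class of a number field $K'\subset K_\infty$
containing $\mu_m$. Choose in $c$ a prime of degree one above a rational prime
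$q\nmid m$ which is unramified in $K'$. Then $q\equiv1\pmod m$, and the chosen
prime becomes a $(q-1)$-th power in $K'(\mu_q)$.
\end{proof}

\begin{lemma}\label{coinv}
Let $M$ be a finite extension of $\Qab$ and let $M'/M$ be a finite Galois
extension with group $G$. Then the norm induces an isomorphism
$(C_{M'})_G\to C_M$.
\end{lemma}

\begin{proof}
We have $N_{M'/M}(M'^*)=M^*$, so it suffices to show that the norm induces an
isomorphism $(I_{M'})_G\to I_M$. Write $M'/M$ as a limit of Galois extensions
$K'/K$ of number fields, all with group $G$. The group $(I_{K'})_G$ is free on
the primes $\mathfrak p$ of $K$, and the norm sends the generator indexed by
$\mathfrak p$ to $\mathfrak p^{f}$, where $f$ is the residue degree of
$\mathfrak p$ in $K'$. This gives injectivity. Suppose that the primes of $K'$
above $\mathfrak p$ have residue fields with $Q$ elements. Then the primes of
$K(\mu_{Q-1})$ above $\mathfrak p$ have residue degree one in $K'(\mu_{Q-1})$.
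Hence $\mathfrak p$ becomes a norm in the limit.
\end{proof}

The next lemma is a form of Chevalley's computation of ambiguous classes.

\begin{lemma}\label{herbrand}
Let $K$ be a totally imaginary number field with class number $h$. Let $L/K$ be
cyclic of degree $n$, a power of $p$, totally ramified at the primes of a
nonempty set $S$ and unramified elsewhere. Let
$r\colon\cO_{K,S}^*\to(\Z/n)^S$ be given by the local norm residue symbols of
$L/K$, and assume that its image has at least $n^{\#S-1}/C$ elements. Then
there is a power $p^j\leq Ch$ with the following property. If $r(z)=0$ and
$\mathfrak Z$ is the ideal of $L$ supported above $S$ whose norm is $(z)$, then
$\mathfrak Z^{p^j}$ is principal.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gal(L/K)$ and $U=\cO_{L,S}^*$. The Herbrand quotient of $U$ is
$n^{\#S-1}$ \cite[IX, \S4]{La}. As $L/K$ is unramified outside $S$, the group
$H^1(\Gamma,U)$ embeds in the $S$-class group of $K$. Therefore
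$\#\widehat H^0(\Gamma,U)\leq hn^{\#S-1}$. The map $r$ factors through the
$p$-group $\widehat H^0(\Gamma,U)$, and its kernel on that group has order
$p^j\leq Ch$. If $r(z)=0$, then $z^{p^j}=N_{L/K}(\xi)$ for some $\xi\in U$. The
norm is a bijection from the ideals supported above $S$ to the ideals supported
on $S$. Thus $(\xi)=\mathfrak Z^{p^j}$.
\end{proof}

\section{Pairs of primes and residue symbols}

In this section $p$ is a prime and $K$ is a finite Galois extension of $\Q$,
with group $G$ of order $d$, such that
\begin{equation}\label{hyp}
\begin{gathered}
\mu_{2p}\subset K,\text{ and}\\
K(\mu_{p^\infty})/K\text{ is totally ramified at some prime above }p.
\end{gathered}
\end{equation}
Let $w$ be the number of $p$-power roots of unity in $K$, so that $p\mid w$.
The group $\Gal(K(\mu_{p^\infty})/K)$ is topologically generated by the
automorphism which raises $\mu_{p^\infty}$ to the power $1+w$. We fix a lift
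$\gamma\in\Gal(\Qb/K)$ of this generator. Let $h$ be the class number and $H$
the Hilbert class field of $K$. By \eqref{hyp},
$H\cap K(\mu_{p^\infty})=K$. We write $\varepsilon$ for the augmentation of a
group ring, and we set
\[
\Sigma=\sum_{g\in G}g,\qquad \theta=d-\Sigma .
\]

Fix a complex conjugation $\tau\in G$ and a class $c_0\in C_K$ of $p$-power
order, and put $c=c_0^{\,w}$. Choose a prime $\fc$ in the class $c$ which lies
above a rational prime $q\neq p$ that splits completely in $K$. Let $a$ be a
generator of $\fc^h$, and let $Z=\cO_K[1/q]^*$. A homomorphism $\kappa$ from
$K^*$ to an abelian group $A$ defines a $G$-equivariant map
\[
\widetilde\kappa\colon K^*\to A[G],\qquad
\widetilde\kappa(x)=\sum_{g\in G}\kappa(g^{-1}x)\,g .
\]

\begin{lemma}\label{unit}
There exist a homomorphism $\kappa_0\colon K^*\to\Z$, a unit $u_0\in\cO_K^*$
and an integer $e\geq1$ such that
\[
\widetilde\kappa_0(a)=\widetilde\kappa_0(q)=0,\qquad
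\widetilde\kappa_0(u_0)=e(1+\tau)\theta .
\]
\end{lemma}

\begin{proof}
We have $Z\otimes\Q=(\cO_K^*\otimes\Q)\oplus V$, where $V$ is spanned by the
conjugates of $a$. The space $V$ contains $q$, because $N_{K/\Q}(a)=q^h$. By
the Dirichlet--Herbrand theorem, $\cO_K^*\otimes\Q$ is isomorphic to the left
ideal $\Q[G](1+\tau)\theta$. Extend such an isomorphism by zero on $V$, and
scale it so that it maps $Z$ into $\Z[G]$. The coefficient of $1$ is then a
homomorphism $Z\to\Z$. It extends to the required $\kappa_0$ since $K^*/Z$ is
free abelian.
\end{proof}

Now let $n$ be a power of $p$. \emph{None of the preceding choices depends on
$n$.} Fix a primitive $n$-th root of unity $\zeta$, and put $K_n=K(\zeta)$ and
$R=(\Z/n)[G]$. For $\sigma\in\Gal(\Qb/K_n)$ define
$\kappa_\sigma\colon K^*\to\Z/n$ by
$\sigma(x^{1/n})=\zeta^{\kappa_\sigma(x)}x^{1/n}$. Then
\begin{equation}\label{conj}
\kappa_{\gamma\sigma\gamma^{-1}}=(1+w)\,\kappa_\sigma .
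\end{equation}

We will consider primes $\fQ$ of $K_n$ above rational primes $\ell\neq p,q$
which split completely in $K_n$. We write $\fl$ for the prime of $K$ below
$\fQ$, so that $K_\fl=\Q_\ell$. Subscripts on $\fQ$ are carried over to $\fl$
and $\ell$. Define a homomorphism $[\,\cdot\,]_\fQ\colon\Q_\ell^*\to\Z/n$ by
\[
[\ell]_\fQ=0,\qquad
u^{(\ell-1)/n}\equiv\zeta^{[u]_\fQ}\pmod{\fQ}\quad(u\in\Z_\ell^*),
\]
and, for an id\`ele $x$ of $K$, put
\[
\lambda_\fQ(x)=\sum_{g\in G}\bigl[(g^{-1}x)_\fl\bigr]_\fQ\;g\ \in R .
\]
The map $\lambda_\fQ$ is $G$-equivariant, and
$\varepsilon(\lambda_\fQ(x))=[N_{K/\Q}\,x]_\fQ$ for $x\in K^*$.

Let $\cP$ be the set of those $\fQ$ for which $\fl$ belongs to $c$ and
$\lambda_\fQ\equiv w\widetilde\kappa_0\pmod n$ on $Z$. For $\fQ\in\cP$ we have
\begin{equation}\label{trivial}
\lambda_\fQ(a)=0,\qquad [q]_\fQ=[-1]_\fQ=0 .
\end{equation}

\begin{lemma}\label{dense}
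The set $\cP$ has positive density.
\end{lemma}

\begin{proof}
Put $K'=K(\mu_{p^\infty})$. Since $\mu_{p^\infty}$ is divisible,
$H^1(\Gal(K'/K),\mu_{p^\infty})=0$. Hence an element of $K^*$ which is an
$n$-th power in $K'$ is an $n$-th power in $K$ up to a root of unity. By Kummer
theory there is $\sigma_0\in\Gal(\Qb/K')$ with
$\kappa_{\sigma_0}=\kappa_0\bmod n$. There is also $\sigma\in\Gal(\Qb/K')$
which acts on $H$ as the Artin symbol of $c_0$. Set
$\rho=\sigma^{-1}\sigma_0$ and
\[
\sigma_1=\sigma^w\,\gamma\rho\gamma^{-1}\rho^{-1}.
\]
Then $\sigma_1$ acts on $H$ as the Artin symbol of $c$, and \eqref{conj} gives
$\kappa_{\sigma_1}=w\kappa_0$. Apply the Chebotarev theorem to the restriction
of $\sigma_1$ to the finite abelian extension $HK_n(Z^{1/n})$ of $K_n$.
\end{proof}

For each $\fQ\in\cP$ choose a generator $\varpi_\fQ$ of $\fl\fc^{-1}$. Its norm
is $\ell/q$, so \eqref{trivial} gives
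\begin{equation}\label{aug}
\varepsilon\bigl(\lambda_{\fQ'}(\varpi_\fQ)\bigr)=[\ell]_{\fQ'}
\qquad(\fQ,\fQ'\in\cP).
\end{equation}
We abbreviate $\lambda_{\fQ_i}$, $\varpi_{\fQ_i}$ and $[\,\cdot\,]_{\fQ_i}$ to
$\lambda_i$, $\varpi_i$ and $[\,\cdot\,]_i$.

\begin{proposition}\label{pairs}
There exists $s\in R$, with $\varepsilon(s)=0$, which has the following
property. For all $\beta,\beta'\in wR$ there are $\fQ_1,\fQ_2\in\cP$ with
$\ell_1\neq\ell_2$ such that
\[
\lambda_1(\varpi_1)=\lambda_2(\varpi_2)=s,\qquad
\lambda_2(\varpi_1)=s+\beta,\qquad
\lambda_1(\varpi_2)=s+\beta' .
\]
\end{proposition}

\begin{proof}
Fix $\fQ_0\in\cP$. Let $B$ be the largest abelian extension of $K_n$ of
exponent dividing $nh$ which is unramified outside $pq\ell_0$. It is finite and
Galois over $K$, and it contains $H$. On the primes $\fQ\in\cP$ with
$\ell\neq\ell_0$, the triple
\[
\bigl(\operatorname{Frob}_\fQ|_B,\ \lambda_\fQ(\varpi_\fQ),\
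\lambda_0(\varpi_\fQ)\bigr)
\]
takes finitely many values. By Lemma \ref{dense} it is constant on a subset
$\cP'$ of positive upper density. Let $\phi$ and $s$ be its first two entries
on $\cP'$. By \eqref{aug}, $\varepsilon(s)=0$.

\smallskip
\emph{Step 1: a field attached to $\fQ_1\in\cP'$.}
Let $\mathbf U$ be the group of id\`eles of $K$ which are units at all finite
places. The homomorphism $\Lambda=\lambda_1-\lambda_0\colon\mathbf U\to R$ is
surjective. It vanishes on $\cO_K^*$, by the definition of $\cP$. Let $A$ be
the class field of $K^*\cdot\ker\Lambda$. Then $A/K$ is unramified outside
$\ell_0\ell_1$, and $\Lambda$ identifies $\Gal(A/H)$ with $R$. Set
\[
M_1=B\cdot A\cdot K_n\bigl((g\varpi_1)^{1/n}:g\in G\bigr),\qquad
J_1=\Gal(M_1/B).
\]
The field $M_1$ is Galois over $K$. Over $K_n$ it is abelian of exponent
dividing $nh$ and unramified outside $pq\ell_0\ell_1$. By the maximality of
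$B$, the group $J_1$ is generated by the inertia groups above $\ell_1$.

Consider the injective homomorphism
\[
J_1\to R\times R,\qquad
\sigma\mapsto\bigl(\widetilde\kappa_\sigma(\varpi_1),\ \Lambda(\sigma|_A)\bigr).
\]
We claim that its image contains $wR\times wR$. Each of the two projections
maps an inertia group above $\ell_1$ onto one of the coordinate subgroups
$(\Z/n)g$, and every $g$ occurs. So both projections are surjective. By
\eqref{conj}, conjugation by $\gamma$ preserves the image and acts on it by
$(x,y)\mapsto((1+w)x,y)$. The image therefore contains $wR\times0$, and then
also $0\times wR$. This proves the claim. Choose $j_1\in J_1$ with image
$(\beta,-\beta')$.

\smallskip
\emph{Step 2: a Frobenius condition.}
Normalize the reciprocity map so that uniformizers correspond to arithmetic
Frobenius elements. Let $\varphi_1\in\Gal(M_1/K_n)$ be the local Artin symbol
of $\ell_1$ at $\fQ_1$. Its restriction to $B$ is $\phi$. Since $-1$ is an
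$n$-th power in $\Q_{\ell_1}$, the element $\varphi_1$ fixes the local $n$-th
roots of $\ell_1$, and it acts as Frobenius on $n$-th roots of local units.
Hence $\widetilde\kappa_{\varphi_1}(\varpi_1)=\lambda_1(\varpi_1)=s$.

Suppose that $\fQ_2\in\cP'$ satisfies $\ell_2\neq\ell_1$ and
\begin{equation}\label{frob}
\operatorname{Frob}_{\fQ_2}|_{M_1}=\varphi_1j_1 .
\end{equation}
Evaluating on the $n$-th roots of the conjugates of $\varpi_1$, we find
$\lambda_2(\varpi_1)=s+\beta$. Let $t_i$ be the id\`ele with component $\ell_i$
at $\fl_i$ and $1$ elsewhere. By \eqref{frob}, $j_1|_A$ is the Artin symbol of
$t_2t_1^{-1}$, and so also of
$x=t_2t_1^{-1}\varpi_1\varpi_2^{-1}\in\mathbf U$. Both $\lambda_0$ and
$\lambda_1$ vanish on $t_1$ and $t_2$, and
$\lambda_0(\varpi_1)=\lambda_0(\varpi_2)$. Thus
\[
-\beta'=\Lambda(x)=s-\lambda_1(\varpi_2).
\]
So $\fQ_1,\fQ_2$ is a pair of the required kind.

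\smallskip
\emph{Step 3: existence.}
Take $k$ candidates for $\fQ_1$ in $\cP'$, above distinct rational primes. The
corresponding fields $M_1$ are linearly disjoint over $B$. Indeed, the Galois
group of each over $B$ is generated by inertia groups above a prime at which
the others are unramified. Each has degree at most $n^{2d}$ over $B$. By the
Chebotarev theorem, the primes of $K_n$ which have Frobenius $\phi$ on $B$ and
violate all $k$ conditions \eqref{frob} have density at most
$(1-n^{-2d})^k$. For large $k$ this is less than the upper density of $\cP'$.
Hence some $\fQ_2\in\cP'$, lying above none of the $k$ rational primes,
satisfies \eqref{frob} for one of the candidates.
\end{proof}

\section{The action of complex conjugation}

We keep the notation of Section 3 for the following proposition.

\begin{proposition}\label{key}
Assume \eqref{hyp}, and let $c_0\in C_K$ have $p$-power order. Then
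$(c_0\cdot\tau c_0)^{w^2}$ capitulates in $KF$ for some real cyclic extension
$F$ of $\Q$.
\end{proposition}

\begin{proof}
The power $n$ of $p$ will be chosen at the end. The letters $C_1,C_2,C_3$
denote positive constants which do not depend on $n$. Let $s$ be as in
Proposition \ref{pairs}, and lift it to $\tilde s\in\Z[G]$ with
$\varepsilon(\tilde s)=0$.

\smallskip
\emph{Step 1: the choice of the symbols.}
For an integer $t$, put
\[
\Delta_t=t\theta-w\tilde s-2w(w-1)\in\Z[G].
\]
Right multiplication by $\Delta_t$ acts on $\Z\Sigma$ as $-2w(w-1)$. On
$\Z[G]/\Z\Sigma$ it has determinant $P(td)$, where $P\in\Z[X]$ is monic of
degree $d-1$ and independent of $t$. Lagrange interpolation at the points
$x_i=iwd$, for $1\leq i\leq d$, gives
\[
\sum_i\frac{P(x_i)}{\prod_{j\neq i}(x_i-x_j)}=1 .
\]
Hence $\ord_pP(x_i)\leq\ord_p\bigl((wd)^{d-1}(d-1)!\bigr)$ for some $i$. Put
$t=iw$ for this $i$. Then $t\leq dw$ and
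\begin{equation}\label{index}
[R:R\Delta_t]\leq C_1 .
\end{equation}
Since $w-1$ is invertible modulo $n$, we may define elements of $wR$ by
\[
\beta=t\theta-ws-w(w-1),\qquad\beta'=(w-1)^{-1}\beta .
\]
Their augmentations are $-w(w-1)$ and $-w$. Let $\fQ_1,\fQ_2$ be the primes
given by Proposition \ref{pairs}.

\smallskip
\emph{Step 2: the cyclic extension.}
Let $\chi_i$ be the $\Z/n$-valued id\`ele class character of $\Q$ which is
unramified outside $\ell_i$ and has component $[\,\cdot\,]_i$ at $\ell_i$. It
is trivial at infinity by \eqref{trivial}. At a prime $\ell\neq\ell_i$ its
component is $x\mapsto-\ord_\ell(x)[\ell]_i$. Let $F$ be the class field of
$\chi=\chi_1+\chi_2$, let $L=KF$, and let $S$ be the set of the $2d$ primes of
$K$ above $\ell_1\ell_2$. Then $F$ is real. The extension $L/K$ is cyclic of
degree $n$, totally ramified at $S$ and unramified elsewhere.

The norm residue symbols at the primes of $S$ form a $G$-equivariant map
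$r=(r_1,r_2)\colon K^*\to R\times R$, where
\[
r_i(x)=\sum_{g\in G}\chi_{\ell_i}\bigl((g^{-1}x)_{\fl_i}\bigr)\,g
\]
and $\chi_{\ell_i}$ is the component of $\chi$ at $\ell_i$. If $x$ is a unit
above $\ell_i$, then $r_i(x)=\lambda_i(x)$. Further, by \eqref{aug},
\[
r_1(\varpi_1)=s-[\ell_1]_2=s-\varepsilon(\beta),\qquad
r_2(\varpi_2)=s-[\ell_2]_1=s-\varepsilon(\beta').
\]
Consequently,
\[
r(\varpi_1)=\bigl(s+w(w-1),\ s+\beta\bigr),\qquad
r(\varpi_2)=\bigl(s+\beta',\ s+w\bigr).
\]
By the choice of $\beta$ and $\beta'$, these formulas give
\begin{equation}\label{cancel}
r\bigl(\varpi_1\varpi_2^{\,w-1}\bigr)=(t\theta,t\theta),\qquad
r_1(\varpi_2)-r_2(\varpi_2)=(w-1)^{-1}\Delta_t .
\end{equation}
We also have $r(a)=0$, and $r_1=r_2=w\widetilde\kappa_0$ on $\cO_K^*$.

\smallskip
\emph{Step 3: the symbols of the $S$-units.}
The element $\pi_i=a\varpi_i^h$ generates $\fl_i^h$. It is an $S$-unit, and
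$r(\pi_i)=h\,r(\varpi_i)$. Let $W=r(\cO_{K,S}^*)$, an $R$-submodule of
$R\times R$. By \eqref{cancel}, the image of $W$ under $(x,y)\mapsto x-y$
contains $hR\Delta_t$. The kernel of this map on $W$ contains the diagonal copy
of $htR\theta$. Since $(1-g)\theta=d(1-g)$, the group $htR\theta$ contains
$htd$ times the augmentation ideal of $R$. Together with \eqref{index}, this
yields
\[
\#W\ \geq\ \frac{n^d}{h^dC_1}\cdot\frac{n^{d-1}}{(htd)^{d-1}}
\ \geq\ \frac{n^{\#S-1}}{C_2}.
\]

\smallskip
\emph{Step 4: conclusion.}
With $u_0$ and $e$ as in Lemma \ref{unit}, put
\[
y=\pi_1\pi_2^{\,w-1},\qquad z=(y\cdot\tau y)^{e}\,u_0^{-ht/w}.
\]
Both components of $r((y\cdot\tau y)^e)$ and of $r(u_0^{ht/w})$ are equal to
$eht(1+\tau)\theta$. So $r(z)=0$.

Let $\fd=\fl_1\fl_2^{\,w-1}\cdot\tau(\fl_1\fl_2^{\,w-1})$, and let
$\mathfrak D$ be the ideal of $L$ supported above $S$ whose norm is $\fd$. Then
$\mathfrak D^n=\fd\cO_L$ and $(z)=\fd^{eh}$. By Lemma \ref{herbrand} and
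Step 3, the order of the class of $\mathfrak D$ is at most $C_3=eh^2C_2$. Now
take $n\geq C_3$. Then the class of $\mathfrak D^n$ has order prime to $p$. On
the other hand, it is the image of the class of $\fd$. That class is
$(c\cdot\tau c)^w=(c_0\cdot\tau c_0)^{w^2}$, which has $p$-power order. Hence
$\fd\cO_L$ is principal.
\end{proof}

The exponent $w^2$ depends only on the $p$-power roots of unity in $K$. This
allows us to remove it.

\begin{theorem}\label{inversion}
Let $K$ be a finite Galois extension of $\Q$. Every complex conjugation $\tau$
acts on $C_{K_\infty}$ by inversion.
\end{theorem}

\begin{proof}
Consider an element of $C_{K_\infty}$ of $p$-power order. After adjoining
finitely many roots of unity to $K$, we may assume that it comes from a class
$c\in C_K$ of $p$-power order and that $K$ satisfies \eqref{hyp}. The Hilbert
class field of $K$ is then disjoint from $K(\mu_{w^2})$. So $c$ contains a
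prime $\mathfrak q$ above a rational prime $q\equiv1\pmod{w^2}$ which splits
completely in $K$.

Let $K'$ be the compositum of $K$ and the subfield of $\Q(\mu_q)$ of degree
$w^2$. It is Galois over $\Q$. As $K'/K$ is unramified above $p$, the field
$K'$ satisfies \eqref{hyp} with the same $w$. As $\mathfrak q$ is totally
ramified in $K'$, the image of $c$ in $C_{K'}$ is $c_0^{\,w^2}$ for a class
$c_0$ of $p$-power order. By Proposition \ref{key} for $K'$, the class
$c\cdot\tau c$ capitulates in $K'_\infty=K_\infty$.
\end{proof}

\section{The capitulation kernel}

In this section $K$ is an arbitrary number field and $E=K\cap\Qcm$.

\begin{proof}[Proof of Theorem \ref{B}]
Let $K'$ be the normal closure of $K$ over $\Q$. Put $M=K'_\infty$ and
$M^{\rm cm}=M\cap\Qcm$. The finite group $N=\Gal(M/M^{\rm cm})$ is generated by
products of two complex conjugations. By Theorem \ref{inversion}, it acts
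trivially on $C_M$. Lemma \ref{coinv} now shows that the norm
$C_M\to C_{M^{\rm cm}}$ is an isomorphism.

Let $G=\Gal(M/K_\infty)$. Its image in $\Gal(M^{\rm cm}/\Qab)$ is
$\Gal(M^{\rm cm}/E_\infty)$, because $K_\infty\cap\Qcm=E_\infty$. In the
commutative square of norm maps
\[
\begin{array}{ccc}
(C_M)_G&\longrightarrow&(C_{M^{\rm cm}})_G\\
\downarrow&&\downarrow\\
C_{K_\infty}&\longrightarrow&C_{E_\infty},
\end{array}
\]
the top arrow is therefore an isomorphism, and so are the vertical arrows, by
Lemma \ref{coinv}. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\fb=N_{K/E}\,\fa$ and $\alpha=\alpha(\fa)$. By \eqref{disjoint}, the norm
from $K_\infty$ to $E_\infty$ sends $\fa$ to $\fb$. By Theorem \ref{B}, $\fa$
capitulates in $K_\infty$ if and only if $\fb$ capitulates in $E_\infty$. Also,
since $\alpha\in\Qcm$, we have $\alpha\in K_\infty$ if and only if
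$\alpha\in E_\infty$.

If $\fb=(x)$ with $x\in E_\infty$, then $\alpha$ and $x/\overline x$ differ by
a root of unity. So $\alpha\in E_\infty$.

Conversely, assume that $\alpha\in E_\infty$. By Hilbert's Theorem 90,
$\alpha=x/\overline x$ with $x\in E_\infty^*$. The ideal $\fd=x^{-1}\fb$ is
defined over some $E(\mu_m)$ and satisfies $\overline\fd=\fd$. For a rational
prime $q$, the decomposition group at $q$ of $\Q(\mu_{q^3-1})$ is
$\{1,q,q^2\}$, which does not contain $-1$. After enlarging $m$, we may thus
assume that no prime factor of $\fd$ is fixed by complex conjugation. Then
$\fd=\mathfrak e\overline{\mathfrak e}$ for some ideal $\mathfrak e$. Let
$E'\subset\Qcm$ be the normal closure of $E$. The norm
$C_{E'_\infty}\to C_{E_\infty}$ is surjective by Lemma \ref{coinv}, and it
commutes with complex conjugation. By Theorem \ref{inversion}, complex
conjugation therefore inverts $C_{E_\infty}$. Hence $\fd$, and with it $\fb$,
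capitulates in $E_\infty$.
\end{proof}

In the following statement, degrees are supernatural numbers.

\begin{theorem}\label{general}
Let $M$ be an algebraic extension of $K_\infty$ and put
$M^{\rm cm}=M\cap\Qcm$. An ideal $\fa$ of $K$ capitulates in $M$ if and only if
$\alpha(\fa)^m\in M$ for some positive integer $m$ dividing
$[M:KM^{\rm cm}]$.
\end{theorem}

\begin{proof}
Let $K'$ be a number field between $K$ and $M$. Put $E'=K'\cap\Qcm$ and
$m(K')=[K':KE']$. By \eqref{disjoint},
\[
N_{K'/E'}(\fa\cO_{K'})=(N_{K/E}\,\fa)^{m(K')}\cO_{E'},\qquad
m(K')=[K'M^{\rm cm}:KM^{\rm cm}].
\]
Theorem \ref{A} for $K'$ shows that $\fa$ capitulates in $K'_\infty$ if and
only if $\alpha(\fa)^{m(K')}\in K'_\infty$. As $K'$ increases, the fields
$K'_\infty$ exhaust $M$. The integers $m(K')$ increase under divisibility, and
their least common multiple is $[M:KM^{\rm cm}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
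All complex conjugations fix $k$. They induce at most $[k:\Q]$ involutions of
$k^{\rm ab}$, and these commute. Therefore
$[k^{\rm ab}:k^{\rm ab}\cap\Qcm]$ divides $2^{[k:\Q]-1}$, and so does $m$. Now
apply Theorem \ref{general}.
\end{proof}

We now make the criterion more explicit. Let $w_E$ be the number of roots of
unity in $E$, and let $A_E\subset C_E$ be the group of classes which contain an
ideal fixed by complex conjugation.

\begin{corollary}\label{bounds}
Let $k$ and $m$ be as in Theorem \ref{C}, and let $c\in C_K$.
\begin{enumerate}
\item[(a)] If $N_{K/E}(c)\in A_E$, then $c$ capitulates in $K_\infty$.
\item[(b)] If $c$ capitulates in $Kk^{\rm ab}$, then
$N_{K/E}(c)^{mw_E}\in A_E$.
\item[(c)] If the order of $c$ is prime to $w_E$, then $c$ capitulates in
$Kk^{\rm ab}$ if and only if $N_{K/E}(c)$ is fixed by complex conjugation.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\fa\in c$. By Hilbert's Theorem 90 and Kronecker's theorem,
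$N_{K/E}(c)\in A_E$ if and only if $\alpha(\fa)\in\mu_\infty E^*$. This gives
(a).

For (b), put $x=\alpha(\fa)^m$. By Theorem \ref{C}, $x\in K^{\rm ab}\cap\Qcm$.
The group $\Gal(\Qb/K)$ maps onto $\Gal(\Qcm/E)$, so $x\in E^{\rm ab}$. The
rest is the standard argument for abelian radicals (cf.\ \cite{Sc}). The
cocycle $f(\sigma)=\sigma x/x$ of $\Gal(E^{\rm ab}/E)$ takes values in $\mu_n$
for some multiple $n$ of $w_E$. In additive notation, commutativity gives
$(\sigma-1)f(\rho)=(\rho-1)f(\sigma)$. The endomorphisms $\sigma-1$ of $\mu_n$
generate the ideal $(w_E)$ of $\Z/n$. Hence $w_Ef$ is a coboundary, that is,
$x^{w_E}\in\mu_\infty E^*$. This proves (b).

Finally, $w_E$ is even and $m$ is a power of $2$. A class of odd order lies in
$A_E$ exactly when it is fixed by complex conjugation. So (c) follows from (a)
and (b).
\end{proof}

\begin{corollary}\label{quad}
Assume that $E$ is imaginary quadratic. A class $c\in C_K$ capitulates in
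$K_\infty$ if and only if $N_{K/E}(c)^4=1$.
\end{corollary}

\begin{proof}
If $w_E>2$, then $C_E$ is trivial and Corollary \ref{bounds}(a) applies. Let
$w_E=2$. Complex conjugation inverts $C_E$, so $A_E$ is killed by $2$.
Necessity follows from Corollary \ref{bounds}(b) with $k=\Q$.

Conversely, let $\fa\in c$ and $\fb=N_{K/E}\,\fa$, and suppose that
$\fb^4=(y)$. Let $\nu$ be the absolute norm of $\fb$, so that
$y\overline y=\nu^4$. Choose $\eta$ with $\eta^2=y$ and put
$\eta'=\nu^2/\eta$. The numbers $(\eta\pm\eta')^2=y+\overline y\pm2\nu^2$ are
rational, whence $\eta\in\Qab$. Since $y/\overline y=(\eta/\nu)^4$, we obtain
$\alpha(\fa)\in\Qab$. Theorem \ref{A} applies.
\end{proof}

\begin{example}
Let $K=\Q(\sqrt{-23},\sqrt[3]{2})$. Then $E=\Q(\sqrt{-23})$, which has class
number $3$. The cubic extension $K/E$ is not abelian, so the norm $C_K\to C_E$
is surjective. The classes of $K$ which capitulate in $K_\infty$ therefore form
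a subgroup of index exactly $3$. This subgroup contains the image of $C_E$,
although no nontrivial class of $E$ capitulates in $\Qab$.
\end{example}

\begin{example}
Let $q\equiv3\pmod4$ be prime and let $K$ be the Hilbert class field of
$\Q(\sqrt{-q})$. The group $\Gal(K/\Q)$ is generalized dihedral of twice odd
order, so $E=\Q(\sqrt{-q})$. The norm to $E$ of any ideal of $K$ is principal.
Hence every ideal of $K$ capitulates in a cyclotomic extension, even though $K$
contains a CM field whose class number can be arbitrarily large.
\end{example}

\section{Class groups of tori}

This section is devoted to Theorem \ref{D}. Let $T$ be a torus over a number
field $k$. For each finite place $v$, let $\Phi_v$ be the group of components
of the N\'eron model of $T$ at $v$, and let $k(v)$ be the residue field. We use
three known facts.
\begin{enumerate}
\item[(i)] The group $C_{T,k}$ is the cokernel of the natural map
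$T(k)\to\bigoplus_v\Phi_v(k(v))$ \cite[Proposition 4.1]{GA}.
\item[(ii)] For a finite extension $k'/k$, the class group of
$R_{k'/k}\mathbb G_m$ is $C_{k'}$ \cite[Remark 2.2]{GA}.
\item[(iii)] The group $\Phi_v\bigl(\overline{k(v)}\bigr)$ is, functorially in
$T$, the group of coinvariants of the cocharacter lattice of $T$ under the
inertia group at $v$ \cite[\S7]{Ko}, \cite{BG}.
\end{enumerate}

A lattice $X$ with a continuous action of $\Gal(\Qb/\Qab)$ is the cocharacter
lattice of a torus $T$ defined over some cyclotomic field. Let $C(X)$ and
$\Phi(X)$ be the direct limits of $C_{T,k}$ and of $\bigoplus_v\Phi_v(k(v))$
over the sufficiently large cyclotomic fields $k$. Both are additive functors
of $X$. By (i), $C(X)$ is the cokernel of $T(\Qab)\to\Phi(X)$.

\begin{lemma}\label{rightexact}
A short exact sequence of lattices $0\to X'\to X\to X''\to0$ induces an exact
sequence $C(X')\to C(X)\to C(X'')\to0$.
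\end{lemma}

\begin{proof}
Let $T',T,T''$ be the corresponding tori. The map $T(\Qab)\to T''(\Qab)$ is
surjective, because $H^1(\Qab,T')=0$. It remains to see that
$\Phi(X')\to\Phi(X)\to\Phi(X'')\to0$ is exact. This may be checked on elements
supported at a single place $v$ of a cyclotomic field $k$. By (iii), the
required preimages exist over $\overline{k(v)}$, and hence over a finite
extension of $k(v)$. That extension is reached by adjoining to $k$ roots of
unity of order prime to $v$. The resulting extension of $k$ is unramified at
$v$, and N\'eron models commute with unramified base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $X$ be the cocharacter lattice of $T$, and let $K$ be a finite Galois
extension of $\Q$ which splits $T$. Put $M=K_\infty$, $G=\Gal(M/\Qab)$ and
$N=\Gal(M/M\cap\Qcm)$. The cocharacter lattice of $T^{\rm cm}$ is the quotient
of $X_N$ by its torsion subgroup.

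By (ii), $C(\Z[G])=C_M$, and the automorphisms of $\Z[G]$ given by right
multiplication act on it through the Galois action. Applying Lemma
\ref{rightexact} to presentations by free $\Z[G]$-modules, we obtain
\[
C(Y)\simeq C_M\otimes_{\Z[G]}Y
\]
functorially in the $G$-lattice $Y$. By Theorem \ref{inversion}, $N$ acts
trivially on $C_M$. Hence $C(X)\simeq C_M\otimes_{\Z[G]}X_N$. By Lemma
\ref{divisible}, the tensor product of $C_M$ with a finite module is zero. We
may therefore divide $X_N$ by its torsion subgroup without changing this group,
and the theorem follows.
\end{proof}

\begin{remark}
Our results identify the classes which capitulate, but not the smallest
cyclotomic extension in which they do so. In particular, they do not prove the
conjecture of Gras \cite{Gr2} that the $p$-class group of a totally real field
$K$ capitulates in $K(\mu_\ell)$ for a single prime $\ell$.
\end{remark}

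\end{document}
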